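# A short proof of the spectral phase diagram of the discrete Dirac operator in a decaying random potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Bourget, Moreno Flores and Taarabt on the spectral type of the half-line discrete Dirac operator with a random potential of size $n^{-\alpha}$. All three regimes follow from one supermartingale estimate and the classical Chebyshev–Markov–Stieltjes inequality, both proved here. No regularity of the distributions is needed, so Bernoulli potentials are covered. The same argument gives the decay rate of the eigenfunctions, and dynamical localization without a density assumption.

## 1. Introduction

### The theorem

Fix $m\ge0$ and $\lambda,\alpha>0$, and let $a_n>0$ satisfy $n^\alpha a_n\to1$. For $\Phi=(\phi^+,\phi^-)\in\ell^2(\mathbb N,\mathbb C^2)$, with $\mathbb N=\{1,2,\dots\}$ and $\phi_0^+=0$, set
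$$
(D_\omega\Phi)^+_n=(m+V_1(n))\phi_n^++\phi_n^--\phi_{n+1}^-,\qquad
(D_\omega\Phi)^-_n=(-m+V_2(n))\phi_n^-+\phi_n^+-\phi_{n-1}^+ .
$$
The hypotheses of [BMT1] on the real random variables $V_i(n)$ are the following.

- **(A1)** They are independent.
- **(A2)** $\mathbb E V_i(n)=0$.
- **(A3a)** $\mathbb E V_i(n)^2=\lambda^2a_n^2$.
- **(A3b)** $\mathbb E V_i(n)^4\le Ca_n^2$.
- **(A4)** $|V_i(n)|\le C(\omega)n^{-2\alpha/3-\varepsilon}$ for some $\varepsilon>0$ and some almost surely finite $C(\omega)$.

Let $\Sigma^\circ=\{E\in\mathbb R:m^2<E^2<m^2+4\}$, let $\Sigma$ be its closure, and put
$$
\beta(E)=\frac{\lambda^2(E^2+m^2)}{(E^2-m^2)(m^2+4-E^2)},\qquad E\in\Sigma^\circ .
$$

**Theorem 1** ([BMT1, Theorem 2.1]). *Assume (A1)–(A4). Almost surely, the essential spectrum of $D_\omega$ is $\Sigma$, and the following hold.*

1. *If $\alpha>\frac12$, the spectrum is purely absolutely continuous in $\Sigma^\circ$.*
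2. *If $\alpha=\frac12$, there is no absolutely continuous spectrum. The spectrum is purely singular continuous in $S=\{E\in\Sigma^\circ:\beta(E)<\frac12\}$ and pure point in the complement of $S$.*
3. *If $\alpha<\frac12$, the spectrum is pure point.*

In [BMT1], part 2 is written in terms of $\lambda_m(E)=\lambda/\sqrt{2\beta(E)}$. The set $S$ is empty if $\lambda\ge\lambda^*(m)=\sup\lambda_m$. Otherwise $S=\{E_-^*<|E|<E_+^*\}$, where $E^*_\pm$ are the positive roots of $\lambda_m(E)=\lambda$. (For $m=0$, read $E_-^*=0$.)

### Previous work

For Schrödinger operators, this phase diagram goes back to Simon [S1], Delyon, Simon and Souillard [DSS], and Delyon [D]. The standard proof of its sharp form is due to Kiselev, Last and Simon [KLS]. It is streamlined in [BMT2] and adapted to $D_\omega$ in [BMT1]. Absolute continuity for random perturbations of periodic Jacobi matrices is treated in [KL].

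The route of [KLS, BMT1, BMT2] is the simplest one I know of. It has four steps:

1. Find the almost sure growth of the transfer matrices at a fixed energy, using martingale limit theorems and estimates of oscillating sums of Prüfer phases.
2. Construct a decaying solution, by different arguments for $\alpha<\frac12$ and $\alpha=\frac12$.
3. Apply the two Last–Simon criteria [LS] for presence and absence of absolutely continuous spectrum.
4. Pass from Lebesgue measure to the spectral measure by rank-one perturbation theory.

The last step gives conclusions for Lebesgue-almost every value of one site variable, so it needs regularity of the law. A density is assumed in [BMT2], but (A1)–(A4) do not provide one. The localization theorems for singular laws in [CKM, JZ, GK] require variances bounded away from zero.

### What is new

We replace these four steps by a direct estimate of the solution satisfying the boundary condition, under the spectral measure itself. Let $\mathcal R=\{\pm\sqrt{m^2+2}\}$.

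**Theorem 2.** *Assume (A1)–(A4) and $\alpha\le\frac12$. Almost surely, for spectrally almost every $E\in\Sigma^\circ\setminus\mathcal R$, the formal solution of $D_\omega\Phi=E\Phi$ with $\phi_1^-=1$ satisfies*
$$
\lim_{n\to\infty}\frac{\log\|\Phi_n\|}{\sum_{i\le n}i^{-2\alpha}}=-\beta(E).
$$

The idea is as follows. Let $r_n(E)$ be the size of the solution at site $n$. The energies at which $r_n$ has the wrong size form a union of $O(n)$ intervals. For $N>n$, the spectral measure of an interval is $\pi^{-1}\int r_N^{-2}\,dE$, up to an error that is small if the solution is large near site $N$ at the two endpoint energies. These endpoints depend only on the first $n$ site variables, and the later, independent variables make the solution grow there. So everything reduces to negative moments of $r_N$ at a fixed energy.

To my knowledge this argument is new, and it is the first proof of parts 2 and 3 of Theorem 1 that covers all the laws allowed by (A1)–(A4).

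Its ingredients are old. Lemma 3 combines the Chebyshev–Markov–Stieltjes inequality (see [S2, §§6–7]) with Carmona's averaging formula [C]. Lemma 4 applies the perturbed test function method [PSV] to the Prüfer variables of [KLS]. Testing one block at energies determined by another, independent block is familiar from [vDK, JZ]. Our proof of part 1 is a variant of the argument in [KLS, LS].

Sections 2–6 prove Theorems 1 and 2. Section 7 is not needed for them. It recovers the two principal dynamical theorems of [BMT1].

## 2. Reduction to a Jacobi matrix

Put $u_{2n-1}=(-1)^{n-1}\phi_n^-$ and $u_{2n}=(-1)^{n-1}\phi_n^+$. This unitary map turns $D_\omega$ into the operator
$$
(Hu)_j=u_{j+1}+u_{j-1}+\big((-1)^jm+W_j\big)u_j,\qquad u_0=0,
$$
on $\ell^2(\mathbb N)$, where $W_{2n-1}=V_2(n)$ and $W_{2n}=V_1(n)$.

For $W=0$, this is a two-periodic Jacobi matrix with discriminant $E^2-m^2-2$. Its essential spectrum is therefore $\{|E^2-m^2-2|\le2\}=\Sigma$ [T, Chapter 7]. By (A4), $W_j\to0$ almost surely, so Weyl's theorem gives $\sigma_{\rm ess}(H)=\Sigma$.

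Set
$$
\ell_j=\tfrac12(j/2)^{-2\alpha},\qquad L_j=\ell_1+\dots+\ell_j,\qquad L_0=0 .
$$
All estimates below use only that the $W_j$ are independent and centered, that $\mathbb EW_j^2=(2\lambda^2+o(1))\ell_j$, and that
$$
\sum_j\big(\mathbb E|W_j|^3-\varepsilon\ell_j\big)_+<\infty\qquad\text{for every }\varepsilon>0. \tag{1}
$$
To verify (1), take expectations in
$$
|W_j|^3\le\varepsilon(W_j^2+W_j^4)+\varepsilon^{-3}\mathbf 1_{\{|W_j|>\varepsilon\}} .
$$
By (A3a) and (A3b), $\mathbb E(W_j^2+W_j^4)\le C\ell_j$. Since the $W_j$ are independent and tend to zero almost surely, the second Borel–Cantelli lemma gives $\sum_j\mathbb P(|W_j|>\varepsilon)<\infty$. This proves (1).

From now on, $u_j(E)$ denotes the formal solution of $Hu=Eu$ with $u_0=0$ and $u_1=1$. It is a monic polynomial in $E$ of degree $j-1$. Put
$$
r_j=(u_j^2+u_{j+1}^2)^{1/2}>0,\qquad K_N=\sum_{j=1}^Nu_j^2\ \ge\ \max(1,r_{N-1}^2).
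$$
Let $\mu=\mu_\omega$ be the spectral measure of $\delta_1$. Since $u_j(H)\delta_1=\delta_j$, the map $\delta_j\mapsto u_j$ identifies $H$ with multiplication by $E$ on $L^2(\mu)$. In particular, $E$ is an atom of $\mu$ if and only if it is an eigenvalue, that is, if and only if $\sum_jr_j(E)^2<\infty$.

## 3. A deterministic comparison

**Lemma 3.** *The measure $d\nu_N=dE/(\pi r_N(E)^2)$ is a probability measure, and for all $a\le b$,*
$$
\big|\mu([a,b])-\nu_N([a,b])\big|\le\frac1{K_N(a)}+\frac1{K_N(b)} .
$$

*Proof.* Restrict $H$ to $\{1,\dots,N\}$ and add $v\in\mathbb R$ to the last diagonal entry. Let $\mu^v$ be the spectral measure of $\delta_1$ for this matrix. Its atoms are the $N$ roots of $u_{N+1}=vu_N$, with masses $1/K_N$. The vectors $H^i\delta_1$, $i\le N-1$, are unaffected by the modification. Hence $\mu^v$ and $\mu$ have the same moments up to order $2N-2$.

Induction on $N$ gives $u_{N+1}'u_N-u_N'u_{N+1}=K_N$. So the substitution $v=u_{N+1}(E)/u_N(E)$ satisfies $dv/(1+v^2)=K_Nr_N^{-2}\,dE$, and
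$$
\int_{\mathbb R}\mu^v\,\frac{dv}{\pi(1+v^2)}=\nu_N .
$$
Thus $\nu_N$ also has the same moments as $\mu$ up to order $2N-2$.

Fix $x$ with $u_N(x)\ne0$. Choose $v$ so that $x$ is one of the atoms $x_1<\dots<x_N$ of $\mu^v$, say $x=x_i$. By Hermite interpolation, there is a polynomial $P$ of degree at most $2N-2$ that equals $\mathbf 1_{(-\infty,x]}$ at all the atoms and has $P'(x_l)=0$ for $l\neq i$.

We claim that $P\ge\mathbf 1_{(-\infty,x]}$. If $i=N$, then $P=1$. Otherwise, Rolle's theorem gives a further zero of $P'$ in each of the $N-2$ gaps $(x_l,x_{l+1})$ with $l\ne i$. We have found $2N-3$ zeros of $P'$, so they are simple and there are no others. Hence $P$ decreases on $[x_i,x_{i+1}]$, its local maxima and minima alternate, and its local minima are exactly the $x_l$ with $l\neq i$. The claim follows.

Integrating $P$, and arguing symmetrically for $[x,\infty)$, we find that both $\rho=\mu$ and $\rho=\nu_N$ satisfy
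$$
\mu^v((-\infty,x))\le\rho((-\infty,x))\le\rho((-\infty,x])\le\mu^v((-\infty,x]).
$$
The outer terms differ by $1/K_N(x)$. So $\mu$ and $\nu_N$ differ by at most $1/K_N(x)$ on each of $(-\infty,x)$ and $(-\infty,x]$. One-sided limits extend this bound to the zeros of $u_N$. Apply it at $a$ and at $b$. ∎

## 4. One supermartingale

Throughout, $I\subset\Sigma^\circ$ is a compact interval. Constants are deterministic. They may depend on $I$, the laws and fixed parameters, but not on $E\in I$ or on running site indices.

Let $\mathcal F_j=\sigma(W_1,\dots,W_j)$. Conditional expectation given $\mathcal F_j$ means integration over the remaining variables. Define
$$
\eta=\frac{2mE}{E^2+m^2}\in(-1,1),\qquad g_t=\frac\beta2\,t(t+2),\qquad \hat g_t=g_t+\frac\beta2\,|\eta\,t(t-2)| .
$$

**Lemma 4.** *Let $|t|\le3$ and $\varepsilon>0$. Let $G=\hat g_t$; if $I\cap\mathcal R=\emptyset$, one may instead take $G=g_t$. For each $E\in I$ there is a positive supermartingale $(M_j)_{j\ge0}$ with*
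$$
C^{-1}M_j\le r_j^t\,e^{-(G+\varepsilon)L_j}\le CM_j .
$$
*The inequality $\mathbb E[M_j\mid\mathcal F_{j-1}]\le M_{j-1}$ holds for every value of $(W_1,\dots,W_{j-1})$.*

*Proof.* **Prüfer variables.** The numbers $e_j=E-(-1)^jm$ have the sign of $E$, and $e_je_{j+1}=E^2-m^2$. Define $k\in(0,\pi)\setminus\{\pi/2\}$ by $2\cos k=\operatorname{sgn}(E)\sqrt{E^2-m^2}$, and set
$$
y_j=|e_j|^{1/2}u_j,\qquad x_j=\Big(\frac{e_{j+1}}{e_j}\Big)^{1/2}\frac{W_j}{\sin k},\qquad z_j=e^{ik}y_{j+1}-y_j .
$$
The eigenvalue equation becomes $y_{j+1}+y_{j-1}=(2\cos k-x_j\sin k)y_j$, that is,
$$
z_j=e^{ik}\,(z_{j-1}-x_j\operatorname{Im}z_{j-1}). \tag{2}
$$
The variable $z_j$ is $\mathcal F_j$-measurable, and $C^{-1}r_j\le|z_j|\le Cr_j$. Since $e_{j+1}/e_j=(E+(-1)^jm)^2/(E^2-m^2)$ and $4\sin^2k=m^2+4-E^2$,
$$
\mathbb Ex_j=0,\qquad \mathbb Ex_j^2=(c_j+o(1))\ell_j,\qquad c_j=8\beta\,\big(1+(-1)^j\eta\big). \tag{3}
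$$

**One step.** Let $\theta_j=\arg z_j$. Abbreviate $\theta=\theta_{j-1}$, $x=x_j$ and $\rho=|z_j|/|z_{j-1}|$. By (2), $\rho e^{i(\theta_j-k)}=e^{i\theta}-x\sin\theta$. Hence
$$
\rho^2=1-x\sin2\theta+x^2\sin^2\theta,\qquad |e^{i\theta_j}-e^{i(\theta+k)}|\le2|x| .
$$
The map $z\mapsto z-x\operatorname{Im}z$ has inverse $z\mapsto z+x\operatorname{Im}z$, so $(1+|x|)^{-1}\le\rho\le1+|x|$. Therefore, for all real $x$,
$$
\rho^t=1-\tfrac t2x\sin2\theta+x^2f(\theta)+O(|x|^3),\qquad f(\theta)=\tfrac t2\sin^2\theta+\tfrac{t(t-2)}8\sin^22\theta . \tag{4}
$$
For $|x|\le1$ this is Taylor's formula, and for $|x|>1$ every term is $O(|x|^3)$.

**Removing the oscillation.** We have
$$
c_jf(\theta)=\tfrac\beta2\big(1+(-1)^j\eta\big)\big[t(t+2)-4t\cos2\theta-t(t-2)\cos4\theta\big].
$$
This is $g_t$ plus a linear combination of terms $\sigma^je^{iq\theta}$, where $\sigma=\pm1$, $q\in\{0,\pm2,\pm4\}$ and $(\sigma,q)\ne(1,0)$. Each such term equals $h_{j-1}(\theta)-h_j(\theta+k)$ for
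$$
h_j(\theta)=\frac{\sigma^je^{iq\theta}}{\sigma-e^{iqk}} .
$$
The denominator vanishes only if $\sigma=-1$, $q=\pm4$ and $E\in\mathcal R$. When $G=\hat g_t$, we leave the term in $(-1)^j\cos4\theta$ alone and bound it by its amplitude, which is $\hat g_t-g_t$. In either case, summing gives real trigonometric polynomials $h_j$, uniformly bounded and uniformly Lipschitz, such that
$$
c_jf(\theta)+h_j(\theta+k)-h_{j-1}(\theta)\le G\qquad\text{for all }j,\theta . \tag{5}
$$

Put $Y_j=|z_j|^t\exp(\ell_{j+1}h_j(\theta_j))$. Then $Y_j/Y_{j-1}=\rho^te^\Delta$, where $\Delta=O(\ell_j)$. Since $\ell_{j+1}/\ell_j\to1$,
$$
\Delta=\ell_j\big[h_j(\theta+k)-h_{j-1}(\theta)\big]+O(\ell_j|x|)+o(\ell_j).
$$
By (4), $\rho^te^\Delta=\rho^t+\Delta+O(\ell_j^2+\ell_j|x|+|x|^3)$. Integrate over $W_j$, using (3), (4), (5) and $\mathbb E|x_j|\to0$:
$$
\frac{\mathbb E[Y_j\mid\mathcal F_{j-1}]}{Y_{j-1}}\le1+G\ell_j+o(\ell_j)+C\,\mathbb E|W_j|^3\le e^{(G+\varepsilon)\ell_j+d_j}.
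$$
By (1), the sequence $d_j\ge0$ can be chosen deterministic, summable and independent of $E$. Take $M_j=Y_j\exp(-(G+\varepsilon)L_j-d_1-\dots-d_j)$. ∎

Since $r_0=1$, optional stopping gives, for every stopping time $\tau\le N$,
$$
\mathbb E[r_N^t\mid\mathcal F_\tau]\le Cr_\tau^t\,e^{(G+\varepsilon)(L_N-L_\tau)},\qquad
\mathbb E\big[r_\tau^t\,e^{-(G+\varepsilon)L_\tau}\big]\le C. \tag{6}
$$
Moreover, $\hat g_{-p}=-\frac\beta2p\,[2-p-|\eta|(2+p)]$ is uniformly negative on $I$ for small $p>0$. So there are $p\in(0,1]$ and $\kappa>0$ such that
$$
\mathbb E[r_N(E)^{-p}\mid\mathcal F_j]\le Cr_j(E)^{-p}e^{-\kappa(L_N-L_j)},\qquad 0\le j\le N. \tag{7}
$$
This holds for every $E\in I$ and every value of $(W_1,\dots,W_j)$. We may therefore apply (7) at an energy that is a function of $W_1,\dots,W_j$.

## 5. Decay under the spectral measure

**Lemma 5.** *Fix $\gamma>0$ and $s\neq0$. For $1\le n\le n'<N$, let*
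$$
B=\big\{E\in I:\ (r_j(E)e^{\gamma L_j})^s\ge1\ \text{ for some } j\in[n,n']\big\}.
$$
*Then*
$$
\mathbb E\,\mu(B)\le\int_I\mathbb E\big[\mathbf 1_B(E)\,r_N(E)^{-2}\big]\,dE+C(n')^2e^{\gamma L_{n'}-\kappa(L_N-L_{n'})}. \tag{8}
$$

*Proof.* For $1\le j\le n'$, let $Z_j=\{E\in I:r_j(E)=e^{-\gamma L_j}\}$. This set is determined by $W_1,\dots,W_j$. It has at most $2j$ points, because $r_j^2$ is a polynomial of degree $2j$. Let $Z_0$ consist of the two endpoints of $I$.

The set $B$ is a finite disjoint union of closed intervals, possibly single points, with endpoints in $\bigcup_jZ_j$. Lemma 3 and the bound $1/K_N\le\min(1,r_{N-1}^{-2})\le r_{N-1}^{-p}$ give
$$
\mu(B)\le\nu_N(B)+2\sum_{j=0}^{n'}\sum_{E\in Z_j}r_{N-1}(E)^{-p}.
$$
Condition the $j$th inner sum on $\mathcal F_j$. By (7), each of its terms contributes at most $Ce^{p\gamma L_j-\kappa(L_{N-1}-L_j)}$. There are at most $4(n')^2$ terms in all, and $L_N-L_{N-1}\le\ell_1$. This proves (8). ∎

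**Proof of Theorem 2.** We have $\|\Phi_n\|=r_{2n-1}$ and $L_{2n-1}\sim\sum_{i\le n}i^{-2\alpha}$. So it suffices to show that, almost surely,
$$
\frac{\log r_j(E)}{L_j}\longrightarrow-\beta(E)\qquad\text{for }\mu\text{-a.e. }E\in\Sigma^\circ\setminus\mathcal R. \tag{9}
$$

Let $I\cap\mathcal R=\emptyset$, and let $\gamma>0$ lie outside the interval $\beta(I)$. Choose $s$ with the sign of $\beta-\gamma$, and with $0<|s|\le1$ so small that, for some $c>0$,
$$
g_{s-2}+s\gamma=-s(\beta-\gamma)+\tfrac12\beta s^2\le-3c\qquad\text{on }I. \tag{10}
$$
Let $B_n$ be the set of Lemma 5 with $n'=2n$. Put $A=2+(5+2\gamma)/\kappa$ and $\varepsilon=c/A$. Let $N$ be the first index with $L_N\ge AL_n$. Since $L_{2n}\le2L_n$, we have $N>2n$.

*The second term of (8).* As $\alpha\le\frac12$, we have $L_n\ge\frac12\log n$. So this term is at most
$$
Ce^{(4+2\gamma-\kappa(A-2))L_n}=Ce^{-L_n}.
$$

*The first term of (8).* Fix $E\in I$. Let $\tau$ be the first $j\in[n,2n]$ with $(r_je^{\gamma L_j})^s\ge1$, and let $\tau=2n$ if there is none. The event $\{E\in B_n\}$ belongs to $\mathcal F_\tau$, and
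$$
\mathbb E\big[\mathbf 1_{B_n}r_N^{-2}\big]
\le Ce^{\varepsilon L_N}\,\mathbb E\big[\mathbf 1_{B_n}r_\tau^{-2}\big]
\le Ce^{\varepsilon L_N}\,\mathbb E\big[r_\tau^{s-2}e^{s\gamma L_\tau}\big]
\le Ce^{\varepsilon L_N-2cL_n}
\le Ce^{-cL_n}.
$$
The first inequality is (6) with $t=-2$, where $g_{-2}=0$. The second is the definition of $\tau$. The third is (6) with $t=s-2$, together with (10), $\varepsilon\le c$ and $\tau\ge n$. The last uses $L_N\le AL_n+\ell_1$.

Thus $\mathbb E\mu(B_n)\le C(n^{-c/2}+n^{-1/2})$, which is summable along $n=2^i$. By Borel–Cantelli, almost surely, $\mu$-almost every $E\in I$ lies in only finitely many $B_{2^i}$. For such $E$, we have $s(\log r_j+\gamma L_j)<0$ for all large $j$. Consequently
$$
\limsup_j\frac{\log r_j}{L_j}\le-\gamma\quad\text{if }\gamma<\min_I\beta,
\qquad
\liminf_j\frac{\log r_j}{L_j}\ge-\gamma\quad\text{if }\gamma>\max_I\beta .
$$
Let $\gamma$ and the endpoints of $I$ range over the rationals. Since $\beta$ is continuous, (9) follows. ∎

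## 6. Proof of Theorem 1

The essential spectrum was identified in Section 2. It follows that the spectrum outside $\Sigma^\circ$ is countable, so $\mu$ is pure point there.

**Absolute continuity for $\alpha>\frac12$.** Here $L_N$ is bounded, so (6) with $t=-3$ gives $\sup_N\mathbb E\int_Ir_N^{-3}\,dE<\infty$. By Fatou's lemma, almost surely some subsequence of $\pi^{-1}r_N^{-2}$ is bounded in $L^{3/2}(I)$. A further subsequence converges weakly to some $w\in L^{3/2}(I)$.

If $a<b$ in $I$ are not eigenvalues, then $K_N(a),K_N(b)\to\infty$, and Lemma 3 gives $\mu([a,b])=\int_a^bw\,dE$. There are only countably many eigenvalues, so $d\mu=w\,dE$ in the interior of $I$. Countably many such interiors cover $\Sigma^\circ$. This proves part 1.

**Singularity for $\alpha\le\frac12$.** By (9), the restriction of $\mu$ to $\Sigma^\circ$ is carried by $\mathcal R\cup\{E:r_N(E)\to0\}$. Since $\int r_N^{-2}\,dE=\pi$ for every $N$, Fatou's lemma shows that this set has Lebesgue measure zero.

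**Point spectrum.** If $\alpha<\frac12$, then $L_j\ge\frac12j^{1-2\alpha}$, so the limit in (9) implies $\sum_jr_j(E)^2<\infty$. If $\alpha=\frac12$, then $L_j=\log j+O(1)$, and the same conclusion holds when $\beta(E)>\frac12$. In these regions, $\mu$-almost every $E\notin\mathcal R$ is therefore an atom. The sets $\mathcal R$ and $\{\beta=\frac12\}$ are finite and carry no continuous measure. This proves part 3 and the pure point assertion of part 2.

**No eigenvalues in $S$ for $\alpha=\frac12$.** We claim that, almost surely,
$$
r_j(E)\ge j^{-\beta(E)-o(1)}\qquad\text{for every eigenvalue }E\in\Sigma^\circ. \tag{11}
$$
An eigenvalue outside $\mathcal R$ is an atom of $\mu$, so (9) applies to it. At each of the two points of $\mathcal R$, use Lemma 4 with $t=-1$. Since
$$
\hat g_{-1}=\tfrac\beta2(3|\eta|-1)<\beta,
$$
we may take $\varepsilon=\beta-\hat g_{-1}$. A positive supermartingale is almost surely bounded, so $r_j\ge c(\omega)j^{-\beta}$ with $c(\omega)>0$. This proves (11).

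If $\beta(E)<\frac12$, then (11) contradicts $\sum_j r_j(E)^2<\infty$. Hence $\mu$ has no atoms in $S$. Being singular, it is purely singular continuous there. ∎

*Remark.* We used (A3b) in all three regimes, and it cannot simply be dropped from parts 2 and 3. Let $V_i(n)=\pm\lambda a_n2^{n/2}$ with probability $2^{-n-1}$ each, and $V_i(n)=0$ otherwise. All the other hypotheses hold. But the potential almost surely has finite support, so the absolutely continuous spectrum is $\Sigma$.

## 7. Dynamics

Theorem 2.3 of [BMT1] gives dynamical localization under (A1), (A2), (A3a), a density hypothesis (A6), and

- **(A5)** $\mathbb E|V_i(n)|^3\le Cn^{-2\alpha-\varepsilon}$ for some $\varepsilon>0$.

Condition (A5) implies (1) directly. Part (a) below therefore contains that theorem and removes (A6). Part (b) gives the transport statement of [BMT1, Theorem 2.2] for intervals in $\Sigma^\circ$.

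If $W$ is unbounded, $H$ is self-adjoint on the domain of $W$. Sections 3–5 and (11) apply unchanged. Put
$$
Q(i,n)=\sup_{|F|\le1}\big|\langle\delta_i,F(H)\mathbf 1_I(H)\delta_n\rangle\big|\le1,
$$
where $F$ ranges over Borel functions, and let $X\delta_j=j\delta_j$.

**Theorem 6.** *Assume (A1), (A2), (A3a) and (1), and let $I\subset\Sigma^\circ$ be a compact interval.*

*(a) If $\alpha<\frac12$, there are constants $c>0$ and $C_i<\infty$ such that $\mathbb E\,Q(i,n)^2\le\mathbb E\,Q(i,n)\le C_ie^{-cn^{1-2\alpha}}$ for all $i,n$.*

*(b) If $\alpha=\frac12$, then almost surely $\limsup_{t\to\infty}\|X^{b/2}e^{-itH}\psi\|=\infty$ for every $b>2\max_I\beta$ and every nonzero $\psi\in\operatorname{Ran}\mathbf 1_I(H)$ in the pure point subspace.*

*Proof.* (a) Choose $A\ge1$ with $\hat g_{-2}+1\le A$ on $I$. Put $\xi=\kappa/(2A)$ and $\gamma=\min(\kappa/8,\kappa\xi/2)$. Apply Lemma 5 with $s=1$ and $n'=n$, so that $B=\{E\in I:r_n\ge e^{-\gamma L_n}\}$. Let $N$ be the first index with $L_N\ge(1+\xi)L_n$.

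On $B$ we have $r_n^{-2}\le e^{2\gamma L_n}r_n^{-p}$. Hence (6) and (7) give
$$
\mathbb E[\mathbf 1_Br_N^{-2}]\le Ce^{(A\xi+2\gamma)L_n}\,\mathbb Er_n^{-p}\le Ce^{-\kappa L_n/4}.
$$
The second term of (8) is at most $Cn^2e^{-\kappa\xi L_n/2}$. Since $L_n\ge\frac12n^{1-2\alpha}$, we obtain $\mathbb E\mu(B)\le Ce^{-cn^{1-2\alpha}}$.

The $u_j$ are unit vectors in $L^2(\mu)$, so
$$
Q(i,n)\le\int_I|u_iu_n|\,d\mu\le e^{-\gamma L_n}+\mu(B)^{1/2}\max_I|u_i| .
$$
Finally, $\max_I|u_i|\le\prod_{j<i}(C+|W_j|)$ has a finite second moment. The Cauchy–Schwarz inequality gives (a).

(b) Suppose that $\|X^{b/2}e^{-itH}\psi\|\le M$ for all $t\ge t_0$. Choose $E\in I$ with $\mathbf 1_{\{E\}}(H)\psi\ne0$. By the spectral theorem,
$$
\mathbf 1_{\{E\}}(H)\psi=\lim_{T\to\infty}\frac1T\int_{t_0}^{t_0+T}e^{it(E-H)}\psi\,dt .
$$
The set $\{\varphi:\|X^{b/2}\varphi\|\le M\}$ is closed and convex, so it contains this nonzero multiple of $u(E)$. Thus $\sum_jj^br_j(E)^2<\infty$, which contradicts (11). ∎
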